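\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}
\title{Minimax estimation of linear functionals of precision matrices for long-memory time series with four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the minimax rate for estimating a sparse vector $\Sigma^{-1}b$ from $n$ observations of a $p$-dimensional linear process whose coefficients decay like $m^{-\beta}$, $\beta>1/2$. For $\beta\ne3/4$ the rate is governed by $(\log p/n)^{\min(1/2,\,2\beta-1)}$. It is attained in every norm $|\cdot|_w$, $1\le w\le\infty$, by a linear programming estimator that needs only four moments of the innovations and allows $\log p$ to be of order $n$. A matching lower bound holds already for Gaussian processes, so heavy tails do not affect the rate. At $\beta=3/4$ the exact rate is obtained for sub-Gaussian innovations, and it is obtained up to a logarithmic factor under four moments.
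\end{abstract}

\section{Introduction}

Portfolio allocation, discriminant analysis and linear prediction all use the covariance matrix $\Sigma$ of a time series through a vector of the form $\theta=\Sigma^{-1}b$. We consider the estimation of $\theta$ from observations $x_1,\dots,x_n\in\R^p$ of the linear process
\begin{equation}\label{model}
x_i=\mu+\sum_{m=0}^\infty A_m\xi_{i-m},\qquad \max_{j\le p}|A_{m,j\cdot}|\le C_0(1\vee m)^{-\beta}.
\end{equation}
Here $\mu$ is unknown, $|A_{m,j\cdot}|$ is the Euclidean norm of the $j$th row of $A_m$, and $\beta>1/2$. The innovations $\xi_t$ are i.i.d.\ with mean zero and identity covariance. Long memory is possible when $\beta\le1$. For $0\le r<1$, sparsity is described by the class
\[
\cG_r(\nu,M_p)=\Big\{\eta\in\R^p:\ |\eta|_\infty\le\nu,\ \sum_j|\eta_j|^r\le M_p\Big\}.
\]

Chen, Xu and Wu \cite{cxw} analysed a Dantzig-type estimator \cite{ct,cll} built on the sample covariance matrix. When $b$ is known and the largest absolute column sum $K=|\Sigma^{-1}|_{L^1}$ is bounded, their three main theorems give
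\begin{equation}\label{form}
|\hat\theta-\theta|_w=O_\Prob\big(M_p^{1/w}(M_pJ)^{1-r/w}\big),\qquad 1\le w\le\infty,
\end{equation}
with $J$ as in Table \ref{tab}. For $J$ to vanish they need $\log p\ll n^{2\beta-1}$ when $\beta<1$, even for Gaussian data. With $q>4$ moments they need at least $p\ll n^{(q-2)/4}$.

Related work on covariance matrices has not removed these restrictions. Shu and Nan \cite{sn} treat more general linear models. Their sub-Gaussian bound also contains $\log p/n^{2\beta-1}$, their bound under finite moments requires polynomial dimension, and their minimax results cover the regimes in which the i.i.d.\ rate is attained. Zhai, Kolar and Wu \cite{zkw} develop simultaneous inference for Gaussian processes with $\beta>3/4$. The robust estimators of Zhang \cite{zhang} and of Xu, Guerrier, Li and Ke \cite{xglk} allow exponential dimension with finitely many moments, but assume geometrically decaying dependence.

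In this paper we show that, for $\beta\neq3/4$, the optimal value of $J$ in \eqref{form} is
\[
J=(\log p/n)^{\min(1/2,\,2\beta-1)},
\]
and that four moments suffice to attain it. This improves the sub-Gaussian rate under long memory. It also removes the extra logarithms for exponential-type tails and all powers of $p$ for polynomial tails.

\subsection{Method and key assumptions}

Our tail assumption is that
\begin{equation}\label{four}
\E(v^\top\xi_t)^4\le\kappa|v|^4\quad\text{for all }v\in\R^p.
\end{equation}
It holds if the coordinates of $\xi_t$ are i.i.d.\ with finite fourth moment, and hence under each tail condition of \cite{cxw}. We assume that an estimate $\hat b$ satisfies $\Prob(|\hat b-b|_\infty>r_b)\le\delta_b$. If $b$ is known, then $r_b=\delta_b=0$.

Fix an integer $\ell\ge\max(4,\log p)$ with $2\ell\le n$. The default is the smallest such integer. Let $L$ be the largest power of two with $\ell L\le n$. Our estimators use $\ell L$ observations, so in describing and analysing them we write $n=\ell L$. Put
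\[
\psi_*=\begin{cases}L^{-1/2},&\beta>3/4,\\ L^{-1/2}\log^{1/2}(eL),&\beta=3/4,\\ L^{1-2\beta},&\beta<3/4,\end{cases}
\qquad
\psi=\begin{cases}\psi_*,&\beta\ne3/4,\\ L^{-1/2}\log^2(eL),&\beta=3/4.\end{cases}
\]
Let $X_j\in\R^n$ be the $j$th component series and $\mathbf X=(X_1,\dots,X_p)$.

A large innovation mainly affects a few time blocks, while a large deviation caused by long memory mainly affects a few frequencies. We use projections that can remove both. Let $\cV$ be the list of $5\ell$ vectors in $\R^\ell$ consisting of the coordinate vectors and
\[
(\cos(\pi cg/\ell))_{g\le\ell},\qquad(\sin(\pi cg/\ell))_{g\le\ell},\qquad c=1,\dots,2\ell.
\]
For $\cS\subset\cV$, let $P_\cS$ be the orthogonal projection onto the orthogonal complement of $\cS\cup\{\mathbf 1\}$. Then $Q_\cS=P_\cS\otimes\mathrm{Id}_L$ acts on the $\ell$ consecutive blocks of a series. Set
\[
\cQ=\{Q_\cS:|\cS|\le\ell/4\},\qquad \hat S(Q)=\mathbf X^\top Q\mathbf X/\tr Q.
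\]
We have $|\cQ|\le(20e)^{\ell/4}\le e^\ell$. Each $Q\in\cQ$ annihilates constants and has $\tr Q\ge n/2$.

Next we define weights that are large for atypical series. Let $F$ be the $4n\times n$ isometry with rows $(2n)^{-1/2}(\cos(\pi ci/n))_{i\le n}$ and $(2n)^{-1/2}(\sin(\pi ci/n))_{i\le n}$, $c=1,\dots,2n$. Define the norms
\[
[z]^2=\max\Big\{\sum_ih_iz_i^2:\ 0\le h_i\le1,\ \sum_ih_i^2\le\ell\Big\},\qquad
\|W\|^2=\frac{|W|^2}{n}+\frac{[W]^2+[FW]^2}{n\psi}.
\]
Put $\hat\gamma_{jQ}=1+\|QX_j\|$ and $\hat\gamma_j=\max_{Q\in\cQ}\hat\gamma_{jQ}$. For a tuning parameter $R>0$, let
\begin{equation}\label{feas}
\cF=\Big\{\eta:\ \sum_j\hat\gamma_j|\eta_j|\le R,\quad |(\hat S(Q)\eta-\hat b)_j|\le R\psi\hat\gamma_{jQ}+r_b\ \text{ for all } j\le p,\ Q\in\cQ\Big\}.
\end{equation}
The estimator is defined one coordinate at a time:
\begin{equation}\label{est}
\hat\theta_i=\text{the point of the interval }\{\eta_i:\eta\in\cF\}\text{ nearest to }0.
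\end{equation}
We set $\hat\theta=0$ if $\cF$ is empty. With the default $\ell$, each $\hat\theta_i$ is obtained from two linear programs with $O(p^2)$ constraints.

Several ingredients have well-known precedents. Self-normalizing weights are used for independent data in \cite{bcch,gt}. Splitting a sample into about $\log p$ blocks is the median-of-means device \cite{ny}. Discarding low frequencies is classical in long-memory estimation \cite{rob}, although under \eqref{model} the troublesome frequencies can lie anywhere. The proofs follow \cite{lt,tal} in removing a few summands and then conditioning on everything except random signs.

\section{Main results}

We write $|\cdot|=|\cdot|_2$ for vectors. For matrices, $\rho(\cdot)$, $|\cdot|_F$ and $|\cdot|_\infty$ are the spectral, Frobenius and entrywise maximum norms, and $\preceq$ is the semidefinite order. Unless stated otherwise, constants, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\beta$, $C_0$ and the tail constant.

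\subsection{Convergence rates for estimating linear functionals}

\begin{thm}[Four moments]\label{t1}
Assume \eqref{model} and \eqref{four}. There are constants $C_1,C_2$ with the following property. If $0<\delta<1$ and $R\ge C_1|\theta|_1/\delta$, then with probability at least $1-\delta-e^{-\ell}-\delta_b$ the estimator \eqref{est} satisfies
\[
|\hat\theta_i-\theta_i|\le\min\{|\theta_i|,\ C_2K(R\psi+r_b)\}\quad\text{for all }i\le p.
\]
\end{thm}

Under sub-Gaussian tails the whole covariance matrix can be estimated at the rate $\psi_*$, with failure probability polynomially small in $p$. Define $\hat\Sigma$ by
\[
\hat\sigma_{jk}=\min_{|\cS|\le\ell/8}\ \max_{|\cS'|\le\ell/8}\ \hat S(Q_{\cS\cup\cS'})_{jk}.
\]

\begin{thm}[Sub-Gaussian]\label{t2}
Assume \eqref{model}, and let $\xi_t$ have independent coordinates with $(\E|\xi_{t,j}|^q)^{1/q}\le C_\xi\sqrt q$ for all $q\ge1$. Then $|\hat\Sigma-\Sigma|_\infty\le C_3\psi_*$ with probability at least $1-e^{-\ell}$. If $R\ge|\theta|_1$ and \eqref{est} is applied to
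\[
\cF=\{\eta:|\eta|_1\le R,\ |\hat\Sigma\eta-\hat b|_\infty\le C_3R\psi_*+r_b\},
\]
then with probability at least $1-e^{-\ell}-\delta_b$,
\[
|\hat\theta_i-\theta_i|\le\min\{|\theta_i|,\ 2K(C_3R\psi_*+r_b)\}\quad\text{for all }i\le p.
\]
\end{thm}

Neither theorem assumes sparsity, and on the stated events neither estimator has false positives. For $\theta\in\cG_r(\nu,M_p)$ we have $|\theta|_1\le\nu^{1-r}M_p$ and $\sum_i(|\theta_i|\wedge u)^w\le M_pu^{w-r}$. Thus for fixed $\delta$ and $\nu$, and a suitable $R\asymp M_p$, Theorem \ref{t1} gives
\begin{equation}\label{rate}
|\hat\theta-\theta|_w\le C_{\delta,\nu}\,M_p^{1/w}\{K(M_p\psi+r_b)\}^{1-r/w},\qquad1\le w\le\infty.
\end{equation}
Theorem \ref{t2} gives the same bound with $\psi_*$ in place of $\psi$.

\begin{table}[ht]
\centering\small
\caption{The factor $J$ in \eqref{form}. Here $u=(\log p/n)^{1/2}$, exponential-type tails are $\exp(-cx^{1/\alpha})$, $v=p^{4/q}n^{2/q-1}$ and $v'=p^{2/q}n^{1-2\beta}$. In the middle row, $v'$ is present only if $\beta<1-1/q$.}\label{tab}
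\begin{tabular}{|c|c|c|c||c|}\hline
&\cite{cxw}, sub-Gaussian&\cite{cxw}, exponential&\cite{cxw}, $q>4$&Here, four moments\\\hline
$\beta>1$&$u$&$(\log p)^{2\alpha+2}/n^{1/2}$&$u\vee v$&$u$\\
$3/4<\beta<1$&$u\vee(\log p/n^{2\beta-1})$&$(\log p)^{2\alpha+2}/n^{1/2}$&$u\vee v\vee v'$&$u$\\
$1/2<\beta<3/4$&$\log p/n^{2\beta-1}$&$(\log p)^{2\alpha+2}/n^{2\beta-1}$&$u\vee v\vee v'$&$(\log p/n)^{2\beta-1}$\\\hline
\end{tabular}
\end{table}

\begin{rmk}
The term $\log p/n^{2\beta-1}$ reflects a real defect of the sample covariance matrix. Take $\beta<1$, known mean zero, Gaussian innovations and $A_m=(m+1)^{-\beta}\mathrm{Id}_p$. The largest diagonal entry of $n^{-1}\mathbf X^\top\mathbf X$ is at least $\max_j\bar x_j^2$, which has order $n^{1-2\beta}\log p$. It diverges when $\log p\gg n^{2\beta-1}$, whereas $\hat\Sigma$ is consistent whenever $\log p\ll n$.
\end{rmk}

\subsection{Minimax lower bound}

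We use the default $\ell$, so that $L\asymp n/\log p$. The scale is normalized by $\nu=1$.

\begin{thm}[Lower bound]\label{t3}
Fix $\beta>1/2$ and $0<a<1$. Suppose that $0\le r<1$, $M_p\ge2$, $M_p\psi_*\le1$, $M_p(M_p\psi_*)^{-r}\le p^a$ and $p\ge p_0(a)$. There is a known vector $b$ such that, for every estimator $\tilde\theta$ and every $w\in[1,\infty]$,
\[
\sup\ \Prob\Big(|\tilde\theta-\Sigma^{-1}b|_w\ge c\,M_p^{1/w}(M_p\psi_*)^{1-r/w}\Big)\ge\frac12,
\]
where $c=c(\beta,a)>0$. The supremum is over Gaussian processes \eqref{model} with $C_0=2$, $K\le4$ and $\Sigma^{-1}b\in\cG_r(1,M_p)$.
\end{thm}

For known $b$ and bounded $K$, the rate \eqref{rate} is therefore minimax optimal for every $\beta\ne3/4$. With sub-Gaussian innovations the minimax rate is determined for every $\beta>1/2$. The restriction $M_p\psi_*\le1$ is natural, since beyond it the zero estimator already attains the displayed rate.

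\begin{rmk}
At $\beta=3/4$, under four moments only, $\psi$ exceeds $\psi_*$ by the factor $\log^{3/2}(eL)$, and we have not closed this gap. We do not claim that the dependence on $K$ or $\delta$ is optimal. As in \cite{cxw}, the tuning uses $\beta$ and a bound on $|\theta|_1$, and the largest eigenvalue of $\Sigma$ is unrestricted. The lower bound uses this last freedom.
\end{rmk}

\section{Proofs}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Since every $Q$ annihilates constants, we take $\mu=0$. We also assume $\beta<1$, because a larger $\beta$ can be replaced by $7/8$. Put $\tau^2=L\psi$. We shall repeatedly use
\begin{equation}\label{basic}
L^{-1/2}\vee L^{1-2\beta}\le\psi_*\le\psi\lesssim1,\qquad n\psi=\ell\tau^2,\qquad n\le\ell\tau^4,
\end{equation}
\begin{equation}\label{norms}
[z]\le|z|\wedge\ell^{1/4}|z|_4,\qquad |z1_{\mathcal T}|\le[z]\ \text{ if }|\mathcal T|\le\ell,\qquad \|W\|\lesssim|W|/\sqrt{n\psi}.
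\end{equation}

A \emph{series} is a vector $X=\sum_tu_t\in\R^n$ with $u_t=(a_{i-t}^\top\xi_t)_{i\le n}$, where $a_m=0$ for $m<0$ and $|a_m|\le C_0(1\vee m)^{-\beta}$. Each $X_j$ is a series, and so is $\mathbf X\theta/|\theta|_1$. We treat sums over $t$ as finite. This is harmless: no constant depends on the number of terms, and dropping sufficiently remote innovations changes the data arbitrarily little with probability arbitrarily close to one.

Write $X=N+Z$, where the \emph{near part} $N=\sum u_t^N$ uses the lags $m<L$ and the \emph{far part} $Z=\sum u_t^Z$ uses the others. Their covariance matrices are $\Gamma^N$ and $\Gamma^Z$. For $g=0,\dots,\ell$, let $I_g=((g-1)L,gL]$ and $N^g=\sum_{t\in I_g}u_t^N$. Then $N^g$ is supported on $I_g\cup I_{g+1}$. Put $N^\cI=\sum_{g\in\cI}N^g$ for $\cI\subset\{0,\dots,\ell\}$.

By \eqref{four} and Cauchy--Schwarz, $\E|B\xi_t|^4\le\kappa(\E|B\xi_t|^2)^2$ for every matrix $B$. Hence
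\begin{equation}\label{mom}
\sum_t\E|u_t|^4\lesssim n,\qquad\sum_t\E|u_t^Z|^4\lesssim nL^{2-4\beta},\qquad\E|Z|^2\lesssim nL^{1-2\beta}.
\end{equation}

The proofs rest on the next two lemmas, which are established in Section \ref{tech}.

\begin{lem}\label{l1}
(i) Let $X,Y$ be series with lag-zero covariance $\sigma$, let $N_Y$ be the near part of $Y$, and let $Q\in\cQ$. Both $\E\ip{QX}{Y}$ and $\E\ip{QX}{N_Y}$ equal $\sigma\tr Q+O(nL^{1-2\beta})$.

(ii) For each series there is a nonrandom $\cS_0\subset\cV$ with $|\cS_0|\le\ell/16$ such that $\rho(Q_\cS\Gamma^ZQ_\cS)\lesssim L^{2-2\beta}$ whenever $\cS\supset\cS_0$.
\end{lem}

\begin{lem}\label{l2}
Let $Y$ be a series, or $Y=N^\cI$ for some series and a fixed $\cI$. There is a random variable $\chi(Y)\ge1$ such that, for each series $X$ and each $Q\in\cQ$, with probability at least $1-e^{-7\ell}$,
\begin{equation}\label{dev}
|\ip{QX}{Y}-\E\ip{QX}{Y}|\lesssim n\psi(1+\|QX\|)\chi(Y),\qquad\|QY\|\lesssim\chi(Y).
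\end{equation}
If $Y$ is a series, then $\E\chi(Y)\lesssim1$. Moreover, for each series there are independent variables $\zeta_0,\dots,\zeta_\ell\ge0$ with $\E\zeta_g\lesssim1$ such that $\chi(N^\cI)\lesssim1+\max_{g\in\cI}\zeta_g$ for all $\cI$.
\end{lem}

The essential feature of \eqref{dev} is that $X$ enters the bound only through an observable norm. The unobservable factor belongs to $Y$ alone.

We use the following published inequalities, with absolute constants unless indicated.
\begin{itemize}
\item[(HW)] \cite{rv} If $\varepsilon$ has independent centered sub-Gaussian coordinates of unit variance, then $|\varepsilon^\top A\varepsilon-\tr A|\le C(\sqrt x|A|_F+x\rho(A))$ with probability at least $1-2e^{-x}$. Here $C$ depends on the sub-Gaussian constant.
\item[(FN)] \cite{el} If $z$ is a sum of independent centered vectors $z_t$ and has covariance matrix $\Gamma$, then
\[
\Prob(|z|\ge2\E|z|+x)\le e^{-x^2/(3\rho(\Gamma))}+Cx^{-4}\sum_t\E|z_t|^4.
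\]
\item[(T1)] \cite{tal,lt} If $\varepsilon$ is a vector of independent signs and $\phi$ is convex and $1$-Lipschitz, then $\Prob(\phi(\varepsilon)>\E\phi(\varepsilon)+x)\le Ce^{-x^2/C}$.
\item[(T2)] \cite[Theorem 3.1.1]{tal} If $\omega$ has independent coordinates, then for every event $\mathcal A$,
\[
\Prob\Big(\min_{y,z\in\mathcal A}\#\{t:\omega_t\notin\{y_t,z_t\}\}\ge k\Big)\le2^{-k}\Prob(\mathcal A)^{-2}.
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $\theta\ne0$. Apply Lemma \ref{l2} to all $X=X_j$, all $Q\in\cQ$, and all $Y$ among $\mathbf X\theta/|\theta|_1$, $X_k$ and $N_k^\cI$. There are at most $e^{5\ell}$ combinations, so \eqref{dev} holds for all of them with probability at least $1-e^{-2\ell}$. We work on this event and on $\{|\hat b-b|_\infty\le r_b\}$. Put $\lambda=R\psi+r_b$.

\emph{Step 1: $\theta$ is feasible.} By Markov's inequality, with probability at least $1-2\delta/3$,
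\[
\chi(\mathbf X\theta/|\theta|_1)\lesssim1/\delta,\qquad\sum_j|\theta_j|\chi(X_j)\lesssim|\theta|_1/\delta.
\]
By \eqref{dev} and Lemma \ref{l1}(i), we have $\hat\gamma_j\lesssim\chi(X_j)$ and $|(\hat S(Q)\theta-b)_j|\lesssim\psi\hat\gamma_{jQ}|\theta|_1/\delta$. Thus $\theta\in\cF$ if $C_1$ is large. It follows that $\hat\theta_i$ lies between $0$ and $\theta_i$, and so $|\hat\theta_i-\theta_i|\le|\theta_i|$.

Let $\eta\in\cF$ be arbitrary and put $\Delta=\eta-\theta$. Subtracting the constraints for $\eta$ and $\theta$ gives
\begin{equation}\label{con}
\sum_j\hat\gamma_j|\Delta_j|\le2R,\qquad|\ip{QX_j}{\mathbf X\Delta}|\le2n\lambda\hat\gamma_{jQ}.
\end{equation}
Take $Q=Q_\emptyset$, multiply by $|\Delta_j|$ and sum over $j$. This yields
\begin{equation}\label{energy}
|Q_\emptyset\mathbf X\Delta|^2\le4nR\lambda.
\end{equation}

\emph{Step 2: good coordinates.} Let $\zeta_{k,g}$ and $\cS_k$ be the variables and the set attached to $X_k$ by Lemmas \ref{l2} and \ref{l1}(ii). For a large constant $C_4$, put $\cI_k=\{g:\zeta_{k,g}\le C_4\}$. Call $k$ \emph{good} if
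\[
|\cI_k^c|\le\ell/16\qquad\text{and}\qquad|Q_{\cS_k}Z_k|^2\le C_4n\psi,
\]
and \emph{bad} otherwise. By independence, the first condition fails with probability at most $2^{\ell+1}(C/C_4)^{\ell/16}$. By (FN), \eqref{mom} and Lemma \ref{l1}(ii), the second fails with probability at most $e^{-C_4\ell/C}+C/(C_4^2n)$. Choose $C_4$ so that
\begin{equation}\label{bad}
\Prob(k\text{ is bad})\le e^{-3\ell}+1/n.
\end{equation}

\emph{Step 3: a good $k$ satisfies $|(\Sigma\Delta)_k|\lesssim\lambda$.} Enlarge $\cS_k$ by the coordinate vectors with indices $g$ and $g+1$, for $g\notin\cI_k$, omitting indices outside $\{1,\dots,\ell\}$. The resulting set has at most $3\ell/16$ elements and defines some $Q\in\cQ$. For this $Q$ and $Y=N_k^{\cI_k}$,
\[
QN_k=QY,\qquad|QZ_k|^2\lesssim n\psi,\qquad\chi(Y)\lesssim1.
\]
Hence $\hat\gamma_{kQ}\lesssim1$ by \eqref{dev} and \eqref{norms}. Since $Q=Q_\emptyset Q$, \eqref{con} and \eqref{energy} give
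\[
|\ip{QY}{\mathbf X\Delta}|\le|\ip{QX_k}{\mathbf X\Delta}|+|QZ_k|\,|Q_\emptyset\mathbf X\Delta|\lesssim n\lambda+n\sqrt{R\psi\lambda}\lesssim n\lambda.
\]
For each fixed value of the pair $(Q,\cI_k)$, the identity $QY=QN_k$ holds for all values of the innovations. Lemma \ref{l1}(i) therefore gives the expectation in \eqref{dev}, and
\[
\ip{QY}{X_j}=\sigma_{jk}\tr Q+O(n\psi\hat\gamma_j)\quad\text{for every }j,\text{ good or bad.}
\]
Multiply by $\Delta_j$, sum, and use \eqref{con} and $\tr Q\ge n/2$. The claim follows.

\emph{Step 4: conclusion.} For bad $k$ we use only $|(\Sigma\Delta)_k|\le|\Sigma|_\infty|\Delta|_1\lesssim R$. With $\Sigma^{-1}=(\omega_{ik})$, we obtain for all $\eta\in\cF$
\begin{equation}\label{last}
|\Delta_i|\lesssim K\lambda+R\sum_{k\text{ bad}}|\omega_{ik}|.
\end{equation}
It suffices to treat $i\in\mathcal T=\{i:|\theta_i|>KR\psi\}$. This set is nonrandom and $|\mathcal T|\le\delta/(C_1K\psi)$.

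If $1/n\le e^{-3\ell}$, then by \eqref{bad} there is no bad coordinate with probability at least $1-2e^{-2\ell}$. Otherwise \eqref{bad} is at most $2/n$, and
\[
\E\sum_{i\in\mathcal T}\sum_{k\text{ bad}}|\omega_{ik}|\le\frac{2\delta}{C_1n\psi}\le\frac{2\delta\psi}{C_1}.
\]
For $C_1\ge6$, the double sum is then at most $\psi$ with probability at least $1-\delta/3$. Since $K\ge1/\sigma_{11}\gtrsim1$, in both cases \eqref{last} is $O(K\lambda)$ for $i\in\mathcal T$. Finally, $\hat\theta_i=\eta_i$ for some $\eta\in\cF$, and $3e^{-2\ell}\le e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The autocovariance of the near part of a series is $O((1+h)^{1-2\beta})$ at lag $h<L$ and vanishes for $h\ge L$. Thus $|\Gamma^N|_F\lesssim\sqrt\ell L\psi_*$ and $\rho(\Gamma^N)\lesssim L^{2-2\beta}\le L\psi_*$. If $Q=Q_\cS$ with $\cS\supset\cS_0$, then Lemma \ref{l1}(ii) and $\tr\Gamma^Z\lesssim\ell L^{2-2\beta}$ give the same two bounds for $Q\Gamma^ZQ$. They therefore hold for $Q\Gamma Q$, where $\Gamma\preceq2\Gamma^N+2\Gamma^Z$ is the covariance matrix of the series.

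Let $\cS\supset\cS_j\cup\cS_k$. Then $\ip{QX_j}{X_k}$ is a quadratic form in the innovations, whose matrix $A$ satisfies
\[
|A|_F^2\le|Q\Gamma_jQ|_F|Q\Gamma_kQ|_F,\qquad\rho(A)^2\le\rho(Q\Gamma_jQ)\rho(Q\Gamma_kQ).
\]
Apply (HW) with $x=5\ell$, Lemma \ref{l1}(i), and a union bound. With probability at least $1-e^{-\ell}$ we get $|\hat S(Q_\cS)_{jk}-\sigma_{jk}|\le C_3\psi_*$ for all $j,k$ and all such $\cS$ with $|\cS|\le\ell/4$.

In the definition of $\hat\sigma_{jk}$, the choice $\cS=\cS_j\cup\cS_k$ shows that $\hat\sigma_{jk}\le\sigma_{jk}+C_3\psi_*$. The choice $\cS'=\cS_j\cup\cS_k$ shows that $\hat\sigma_{jk}\ge\sigma_{jk}-C_3\psi_*$. If also $|\hat b-b|_\infty\le r_b$, then $\theta\in\cF$, and every $\eta\in\cF$ has $|\Sigma(\eta-\theta)|_\infty\le2(C_3R\psi_*+r_b)$. The conclusion follows from \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

We first choose two filters $g$ and $h$, which vanish at lags not specified. Let $c_0>0$ be small. For $\beta>3/4$, take $g_0=1$ and $h_0=c_0L^{-1/2}$. For $\beta\le3/4$, take
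\[
g_k=(k+1)^{-\beta}\quad(0\le k<2L),\qquad h_k=\frac{c_0(k+1)^{1-2\beta}}{L\psi_*}\quad(0\le k<L).
\]
Put $\alpha=|g|^2$, $\varphi=\ip{g*h}{g}$ and $\varrho=|g*h|^2$. In both cases, for $c_0$ small enough,
\begin{equation}\label{filt}
1\le\alpha\lesssim1,\quad|h|^2\lesssim c_0^2/L,\quad c_0\psi_*\lesssim\varphi\le\psi_*,\quad\varrho\le\psi_*,\quad(g*h)_m\le(m+1)^{-\beta}.
\end{equation}
For $\beta>3/4$ this is immediate. For $\beta\le3/4$ it follows from $|g*h|\le|g|_1|h|$, from $L\psi_*\ge L^{2-2\beta}$, and from the estimates
\[
\sum_{k<L}(k+1)^{2-4\beta}\asymp L\psi_*^2,\qquad\sum_mg_mg_{m+k}\asymp(k+1)^{1-2\beta}\ \ (k<L),
\]
\[
(g*h)_m\lesssim\frac{c_0(m+1)^{2-3\beta}}{L\psi_*}\ \ (m<3L).
\]

Let $s_0=\lfloor M_p/2\rfloor$ and $s=\lfloor M_p(M_p\psi_*)^{-r}/2\rfloor$. Then $1\le s_0\le s\le p^a$ and $s\psi_*\le1$. Let the $\xi_{t,j}$ be i.i.d.\ $N(0,1)$, and put $z_t=s_0^{-1/2}\sum_{j\le s_0}\xi_{t-1,j}$. For a binary vector $v=(v_j)_{j>s_0}$ with exactly $s$ ones, define
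\[
x_{t,j}=\xi_{t,j}+(g*z)_t\quad(j\le s_0),\qquad x_{t,j}=\big(g*(\xi_{\cdot,j}+v_j\,h*z)\big)_t\quad(j>s_0).
\]
By \eqref{filt}, this process satisfies \eqref{model} with $C_0=2$. Its covariance matrix is
\[
\Sigma_v=\begin{pmatrix}\mathrm{Id}+\alpha\mathbf 1\mathbf 1^\top&\varphi\mathbf 1v^\top\\\varphi v\mathbf 1^\top&\alpha\,\mathrm{Id}+\varrho vv^\top\end{pmatrix}\succeq\mathrm{Id}.
\]

Let $U$ have columns $(\mathbf 1,0)/\sqrt{s_0}$ and $(0,v)/\sqrt s$, and put $G=U^\top\Sigma_vU$. Then
\[
\Sigma_v^{-1}=\diag(\mathrm{Id},\alpha^{-1}\mathrm{Id})(\mathrm{Id}-UU^\top)+UG^{-1}U^\top.
\]
The first term has $L^1$ norm at most $2$, and the diagonal entries of $G^{-1}$ are at most $1$. Since $\varphi^2\le\alpha\varrho$, we have $\det G\ge s_0$. The off-diagonal blocks of the second term therefore have entries of size at most $\varphi/s_0$. Hence $K\le3+s\varphi\le4$.

Set $\vartheta=\varphi s_0/(\alpha+\varrho s)$ and $\theta_v=(\mathbf 1,-\vartheta v)$. Then $c_0M_p\psi_*\lesssim\vartheta\le M_p\psi_*$, and $\theta_v\in\cG_r(1,M_p)$. Moreover,
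\[
b:=\Sigma_v\theta_v=\big((1+\alpha s_0-\varphi s\vartheta)\mathbf 1,\ 0\big)
\]
does not depend on $v$.

Let $\Prob_v$ be the law of the sample, and $\Prob_0$ the law with $v=0$. Reveal the first $s_0$ innovation series, together with $\xi_{t,j}+v_j(h*z)_t$ for $j>s_0$ and $-2L<t\le n$. These determine the sample, so
\[
\mathrm{KL}(\Prob_v\,\|\,\Prob_0)\le\tfrac12s(n+2L)|h|^2\lesssim c_0^2s\log p.
\]
By \cite[Lemma 4.10]{massart}, if $p'\ge4s$ there are at least $\exp(0.2\,s\log(p'/s))$ binary vectors of length $p'$ and weight $s$ with pairwise Hamming distances at least $s/2$. For $p'=p-s_0$ and large $p$, this number is at least $\exp(0.1(1-a)s\log p)$. For small $c_0=c_0(\beta,a)$, Fano's inequality shows that every test among these vectors has maximal error probability at least $1/2$. The corresponding $\theta_v$ are separated in $|\cdot|_w$ by
\[
\vartheta(s/2)^{1/w}\gtrsim c_0M_p^{1/w}(M_p\psi_*)^{1-r/w}.
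\]
This proves the theorem. \qed

\section{Technical lemmas}\label{tech}

We return to the conventions used for Theorem \ref{t1}. For $f\in\R_+^{4n}$, write $T(f)=F^\top\diag(f)F$. Note that $|T(f)|_F\le|f|$.

\begin{lem}[Majorants]\label{l3}
For each series there are nonrandom $f,f'\in\R_+^{4n}$ with
\[
|f|_\infty\lesssim\tau^2,\qquad|f|\lesssim\sqrt\ell\tau^2,\qquad|f'|_1\lesssim nL^{1-2\beta},
\]
such that $\Gamma^N\preceq T(f)$ and $\Gamma^Z\preceq T(f')$. Moreover, for every $\cI$,
\[
\sum_{g\in\cI}\sum_{t\in I_g}u_t^N(u_t^N)^\top\preceq T(f)+\diag\Big(\sum_{g\in\cI}d^g\Big),\qquad\sum_tu_t^Z(u_t^Z)^\top\preceq T(f')+D.
\]
Here $d^g\ge0$ depends only on $(\xi_t)_{t\in I_g}$, is supported on $I_g\cup I_{g+1}$, and has $\E|d^g|^2\lesssim\tau^4$. The matrix $D\succeq0$ has $\E|D|_F^2\lesssim\ell\tau^4\psi^2$. Both are unchanged when any of the $\xi_t$ are replaced by $-\xi_t$.
\end{lem}

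\begin{proof}
Suppose first that a filter is supported on at most $n$ consecutive lags. Parseval's identity on $\mathbb Z/2n\mathbb Z$ shows that its covariance matrix is exactly $T(f)$, where both entries of $f$ at frequency $c$ equal $|\sum_ma_me^{\mathrm i\pi cm/n}|^2$. In particular,
\begin{equation}\label{parse}
|f|_1=4n\sum_m|a_m|^2,\qquad|f|_\infty\le\Big(\sum_m|a_m|\Big)^2.
\end{equation}

Split the far lags into the windows $[kn,(k+1)n)$. Each $u_t^Z$ involves at most two windows. Hence $\Gamma^Z$ is dominated by twice the sum of the covariance matrices of the windows, and \eqref{parse} gives $f'$. Let $D$ be the positive part of $\sum_tu_t^Z(u_t^Z)^\top-\Gamma^Z$. By \eqref{mom} and \eqref{basic},
\[
\E|D|_F^2\lesssim nL^{2-4\beta}\le\ell L^2\psi^4=\ell\tau^4\psi^2.
\]

For $H=1,2,4,\dots,L$, let $u_t^H$ use the lags $\lfloor H/2\rfloor\le m<H$. By \eqref{parse}, $\sum_tu_t^H$ has covariance matrix $T(f^H)$ with $|f^H|_\infty\lesssim H^{2-2\beta}$ and $|f^H|\lesssim\sqrt nH^{3/2-2\beta}$.

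Partition $I_g$ into intervals $B$ of length $H$, and let $B^+$ be the union of $B$ and the following interval. The matrix $D_B=\sum_{t\in B}\{u_t^H(u_t^H)^\top-\E u_t^H(u_t^H)^\top\}$ satisfies
\[
D_B\preceq|D_B|_F\diag(1_{B^+}),\qquad\E|D_B|_F^2\le\sum_{t\in B}\E|u_t^H|^4\lesssim H^{3-4\beta}.
\]
The sets $B^+$ overlap at most twice, so $d^{g,H}=\sum_B|D_B|_F1_{B^+}$ has $\E|d^{g,H}|^2\lesssim LH^{3-4\beta}$.

Put $\Lambda=\sum_HH^{3/4-\beta}$ and $c_H=H^{3/4-\beta}/\Lambda$. Then $\sqrt L\Lambda^2\asymp\tau^2$, and Cauchy--Schwarz gives
\[
u_t^N(u_t^N)^\top\preceq\sum_Hc_H^{-1}u_t^H(u_t^H)^\top.
\]
Take $f=\sum_Hf^H/c_H$ and $d^g=\sum_Hd^{g,H}/c_H$. By the triangle inequality, $|f|\lesssim\sqrt n\Lambda^2$, while $|f|_\infty$ and $(\E|d^g|^2)^{1/2}$ are $O(\sqrt L\Lambda^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
(i) Write $Q=P\otimes\mathrm{Id}_L$. Two stationary components with cross-covariance function $\gamma$ contribute $L\sum_{g,g'}P_{gg'}\gamma((g-g')L)$ to the expectation. For two near parts only $g=g'$ survives, which gives $(\sigma+O(L^{1-2\beta}))\tr Q$. Two far parts contribute $O(nL^{1-2\beta})$ by \eqref{mom}. For one near and one far part, $\gamma(0)=0$ and $|\gamma(hL)|\lesssim L^{1-2\beta}|h|^{-\beta}$ for integers $h\ne0$. Since $|P|_F\le\sqrt\ell$ and $\sum_{h\ge1}h^{-2\beta}<\infty$, Cauchy--Schwarz bounds this contribution by $O(nL^{1-2\beta})$.

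(ii) For large $C$, at most $\ell/32$ frequencies $c$ have $f'_c>CL^{2-2\beta}$. If $i=(g-1)L+m$, then $e^{\mathrm i\pi ci/n}=e^{\mathrm i\pi cg/\ell}e^{\mathrm i\pi c(m-L)/n}$. Thus $Q_\cS$ annihilates both rows of $F$ at frequency $c$ once $\cS$ contains the cosine and sine vectors of index $c$ modulo $2\ell$. Let $\cS_0$ consist of these vectors, for the exceptional $c$.
\end{proof}

Call a matrix $G\succeq0$ \emph{$\Phi$-regular} if $\tr G\le\Phi n$ and
\[
G\preceq T(f)+T(f')+\diag(d)+D
\]
for some $f,f',d\ge0$ and $D\succeq0$ with
\[
|f|_\infty\le\Phi\tau^2,\qquad|f|\vee|d|\le\Phi\sqrt\ell\tau^2,\qquad|f'|_1\le\Phi\ell\tau^2,\qquad|D|_F\le\Phi\sqrt\ell\tau^2\psi.
\]
Regularity passes to smaller positive semidefinite matrices, and the constants $\Phi$ add under sums.

If $Y=\sum v_t$ is as in Lemma \ref{l2}, then Lemma \ref{l3} shows that $G=\sum v_tv_t^\top$ is $\Phi_Y$-regular, where
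\begin{equation}\label{Phi}
\Phi_Y=C\Big(1+\frac{\tr G}{n}+\frac{|d|}{\sqrt\ell\tau^2}+\frac{|D|_F}{\sqrt\ell\tau^2\psi}\Big),\qquad\E\Phi_Y\lesssim1.
\end{equation}
For a series, $d=\sum_gd^g$. For $Y=N^\cI$ we have $d=\sum_{g\in\cI}d^g$, and we take $f'=0$ and $D=0$.

Let $\|\cdot\|_*$ be the dual of $\|\cdot\|$. By \eqref{norms}, $|V|\lesssim\|V\|_*/\sqrt{n\psi}$. If $V$ is supported on at most $\ell$ coordinates, then also $\|V\|_*\le\sqrt{n\psi}\,|V|$.

\begin{lem}[Splitting]\label{l4}
Let $MM^\top$ be $\Phi$-regular and let $\varepsilon$ be a vector of independent signs. There is a decomposition $M=M^0+M^1$ with the following properties.

(a) We have $\operatorname{rank}M^1\le3\ell$, $|M^1|_F^2\lesssim\Phi n\psi$ and $\E\|M^1\varepsilon\|_*\lesssim\sqrt\Phi\,n\psi$. If $f'=0$ and $D=0$, then $M^1$ has at most $\ell$ nonzero rows.

(b) We have $|(M^0)^\top W|\lesssim\tau\sqrt{\Phi n\psi}\,\|W\|$ for all $W$. Also $\rho(M^0)\lesssim\sqrt\Phi\tau$ and $|M^0(M^0)^\top|_F\lesssim\Phi\sqrt\ell\tau^2$.

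(c) For each orthogonal projection $Q$, we have $\|QM^0\varepsilon\|\lesssim\sqrt\Phi$ with probability at least $1-e^{-10\ell}$.
\end{lem}

\begin{proof}
By scaling, take $\Phi=1$. Remove from the majorant the entries of $f'$ and $d$ exceeding $\tau^2$, and the eigenvalues of $D$ exceeding $\tau^2\psi$. There are at most $\ell$ of each kind. The majorant becomes
\[
\Xi=B+\sum_{k=1}^3\Psi_k\Psi_k^\top,
\]
where $B$ is the retained part. The columns of $\Psi_1$, $\Psi_2$ and $\Psi_3$ are the removed rows of $F$, coordinate vectors and eigenvectors, each multiplied by the square root of its coefficient. The removed coefficients sum to at most $n\psi$, $n\psi$ and $n\psi^2$, respectively.

The retained entries of $f'$ have Euclidean norm at most $\sqrt\ell\tau^2$. The definitions of $[\cdot]$ and $\|\cdot\|$ therefore give
\[
W^\top BW\lesssim\tau^2n\psi\|W\|^2,\qquad\rho(B)\lesssim\tau^2,\qquad|B|_F\lesssim\sqrt\ell\tau^2.
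\]
With $\Xi^+$ the pseudoinverse, set
\[
M^0=B\Xi^+M,\qquad O_k=\Psi_k^\top\Xi^+M,\qquad M^1=\sum_k\Psi_kO_k.
\]
Since $MM^\top\preceq\Xi$, we have $M=M^0+M^1$, $M^0(M^0)^\top\preceq B$ and $\rho(O_k)\le1$. This proves (b) and the algebraic assertions in (a).

Next, $\Psi_1O_1\varepsilon=F^\top z$, where $z$ has at most $\ell$ nonzero entries and $\E|z|^2\le n\psi$. The vector $\Psi_2O_2\varepsilon$ has at most $\ell$ nonzero entries and mean square norm at most $n\psi$. The vector $\Psi_3O_3\varepsilon$ has mean square norm at most $n\psi^2$. By \eqref{norms},
\[
\|M^1\varepsilon\|_*\le\sqrt{n\psi}\,\big(|z|+|\Psi_2O_2\varepsilon|\big)+\sqrt n\,|\Psi_3O_3\varepsilon|.
\]
This completes (a).

For (c), put $U=QM^0\varepsilon$. Then $\E|U|^2\le(|M|_F+|M^1|_F)^2\lesssim n$. The fourth moment of a sum of weighted signs is at most three times its squared variance. Hence $\E|U|_4^4$ and $\E|FU|_4^4$ are at most $3|B|_F^2\lesssim\ell\tau^4$, and \eqref{norms} gives $\E\|U\|\lesssim1$. The convex function $\varepsilon\mapsto\|U\|$ has Lipschitz constant $O(\tau/\sqrt{n\psi})=O(\ell^{-1/2})$. Now apply (T1).
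\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $(\xi_t')$ be an independent copy of the innovations and put $\tilde\xi_t=(\xi_t-\xi_t')/\sqrt2$. These are symmetric innovations satisfying \eqref{four} with $\kappa\vee3$. Primes and tildes mark objects built from $\xi'$ and $\tilde\xi$, and $\E'$ is expectation over $\xi'$. Write $X=\sum u_t$, $Y=\sum v_t$ and $m_Q=\E\ip{QX}{Y}$.

\emph{Step 1: definition of $\chi$.} Represent $\tilde\xi_t$ in law as $\varepsilon_t\omega_t$. Here the $\omega_t$ are independent copies of $\tilde\xi_t$ and the $\varepsilon_t$ are independent signs. Let $\bar u_t,\bar v_t$ be the summands built from $\omega_t$. Then $\tilde Y=M_2\varepsilon$, where $M_2$ has columns $\bar v_t$.

Apply Lemma \ref{l4} with the majorant of Lemma \ref{l3} and $\Phi=\Phi_{\tilde Y}$. This gives $\tilde Y=U_2+V_2$, with $U_2=M_2^0\varepsilon$ and $V_2=M_2^1\varepsilon$. The majorant does not depend on the signs, so $\Phi$ and $V_2=\sum_k\Psi_k\Psi_k^\top\Xi^+\tilde Y$ are functions of $\tilde\xi$. Define
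\[
\tilde\chi=\begin{cases}\sqrt\Phi+\|V_2\|_*/(n\psi),&Y\text{ a series},\\ \sqrt\Phi+|\tilde Y|_4/(\ell^{1/4}\tau),&Y=N^\cI,\end{cases}
\qquad\chi(Y)=\E'\tilde\chi.
\]
For a series, $\E\chi(Y)\lesssim1$ by \eqref{Phi} and Lemma \ref{l4}(a). For the last assertion of the lemma, take
\[
\zeta_g=\E'\Big\{\tau^{-4}\big(|\tilde d^g|^2+|\tilde N^g|_4^4\big)+L^{-1}\sum_{t\in I_g}|\tilde v_t^N|^2\Big\},
\]
computed from the underlying series. These variables are independent, because $\zeta_g$ depends only on $(\xi_t)_{t\in I_g}$. A linear form in the innovations has kurtosis at most $\kappa+3$, so $\E|\tilde N^g|_4^4\lesssim L\le\tau^4$. Thus $\E\zeta_g\lesssim1$. The supports of the $\tilde d^g$, and those of the $\tilde N^g$, overlap at most twice. By \eqref{Phi} and Jensen's inequality, $\chi(N^\cI)\lesssim1+\max_{g\in\cI}\zeta_g$.

\emph{Step 2: removing $O(\ell)$ summands from $X$.} Each exceptional event in Steps 2 and 3 has probability at most $e^{-10\ell}$, after a suitable choice of constants. Let $\mathcal J_0=\{t:|\bar u_t|\vee|\bar v_t|>\tau\}$. By \eqref{mom} and \eqref{basic},
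\[
\E|\mathcal J_0|\lesssim n/\tau^4\le\ell,\qquad\E\sum_{t\in\mathcal J_0}|\bar u_t||\bar v_t|\lesssim n/\tau^2\le n\psi,\qquad\sum_t\E|\bar u_t|^2|\bar v_t|^2\lesssim\ell\tau^4.
\]
Bernstein's inequality gives $|\mathcal J_0|\lesssim\ell$ and $\sum_{t\notin\mathcal J_0}\ip{Q\bar u_t}{\bar v_t}=m_Q+O(n\psi)$.

Apply (T2) to the event $\mathcal A=\{\Phi_{\tilde X}\le2\E\Phi_{\tilde X}\}$, which has probability at least $1/2$. Outside a set of $O(\ell)$ indices, $\omega_t$ agrees with one of two points of $\mathcal A$. Let $\mathcal J$ be the union of that set and $\mathcal J_0$. Then $\sum_{t\notin\mathcal J}\bar u_t\bar u_t^\top$ is dominated by the sum of two $O(1)$-regular matrices, and so is $O(1)$-regular. Each index in $\mathcal J\setminus\mathcal J_0$ contributes at most $\tau^2$ to the preceding sum. Hence
\begin{equation}\label{trace}
|\mathcal J|\lesssim\ell,\qquad\sum_{t\notin\mathcal J}\ip{Q\bar u_t}{\bar v_t}=m_Q+O(n\psi).
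\end{equation}

\emph{Step 3: the symmetrized inequality.} Fix an $\omega$ for which Step 2 holds. Only the signs are now random. Let $M_1$ have columns $\bar u_t1_{t\notin\mathcal J}$, and split it by Lemma \ref{l4}. Write $\tilde X=U_1+V_1$ with $U_1=M_1^0\varepsilon$. Then $V_1$ lies in the fixed space
\[
\mathcal E=\operatorname{range}(M_1^1)+\operatorname{span}\{\bar u_t:t\in\mathcal J\},\qquad\dim\mathcal E\lesssim\ell.
\]
By Lemma \ref{l4}(c), $\|QU_1\|\lesssim1$ and $\|U_2\|+\|QU_2\|\lesssim\sqrt\Phi$.

We claim that $\|V_2\|_*\lesssim n\psi\tilde\chi$. If $Y$ is a series, this holds by definition. If $Y=N^\cI$, then $V_2=\tilde Y-U_2$ has at most $\ell$ nonzero entries. Thus $|V_2|\le[\tilde Y]+[U_2]\lesssim\sqrt{n\psi}\,\tilde\chi$, which proves the claim. In both cases it follows that $\|Q\tilde Y\|\lesssim\tilde\chi$.

Now decompose
\[
\ip{Q\tilde X}{\tilde Y}=\ip{QU_1}{U_2}+\ip{QV_1}{U_2}+\ip{Q\tilde X}{V_2}.
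\]
The third term is $O(n\psi\tilde\chi\|Q\tilde X\|)$ by duality.

For the second term, let $\Pi$ project onto $(M_2^0)^\top Q\mathcal E$. Its rank is $O(\ell)$, so (HW) gives $|\Pi\varepsilon|\lesssim\sqrt\ell$. By Lemma \ref{l4}(b),
\[
|\ip{QV_1}{U_2}|\le|\Pi\varepsilon|\,|(M_2^0)^\top QV_1|\lesssim n\psi\sqrt\Phi\,\|QV_1\|\lesssim n\psi\sqrt\Phi\,(1+\|Q\tilde X\|).
\]

The first term is $\varepsilon^\top A\varepsilon$ with $A=(M_2^0)^\top QM_1^0$. Lemma \ref{l4}(b) gives $|A|_F\lesssim\sqrt{\Phi\ell}\,\tau^2$ and $\rho(A)\lesssim\sqrt\Phi\tau^2$. By (HW), this term equals $\tr A+O(n\psi\sqrt\Phi)$. The difference $\tr(M_2^\top QM_1)-\tr A$ is at most
\[
\sqrt{3\ell}\,\big\{|M_2^1|_F\,\rho(M_1^0)+|M_1^1|_F\,\rho(M_2^0)\big\}+|M_1^1|_F|M_2^1|_F\lesssim n\psi\sqrt\Phi
\]
in absolute value. The trace $\tr(M_2^\top QM_1)$ is the sum in \eqref{trace}. Altogether, with probability at least $1-e^{-8\ell}$,
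\begin{equation}\label{sym}
|\ip{Q\tilde X}{\tilde Y}-m_Q|\lesssim n\psi(1+\|Q\tilde X\|)\tilde\chi,\qquad\|Q\tilde Y\|\lesssim\tilde\chi.
\end{equation}

\emph{Step 4: removing the copy.} By Lemma \ref{l3}, the covariance matrix $\Gamma$ of either $X$ or $Y$ is dominated by $2T(f)+2T(f')$. Therefore
\[
|\Gamma|_F\lesssim n\psi,\qquad W^\top\Gamma W\lesssim\tau^2[FW]^2+n\psi|FW|_\infty^2\lesssim(n\psi)^2\|W\|^2.
\]
Separating equal and unequal innovation times gives
\[
\operatorname{Var}\ip{QX}{Y}\le\sum_t\E|u_t|^2|v_t|^2+2|\Gamma_X|_F|\Gamma_Y|_F\lesssim(n\psi)^2.
\]
The kurtosis bound gives $\E|QN|_4^4+\E|FQN|_4^4\lesssim|\Gamma^N|_F^2\lesssim\ell\tau^4$, and likewise for $N^\cI$. Together with \eqref{mom} and \eqref{norms}, this shows $\E\|QX\|+\E\|QY\|\lesssim1$. Consequently, with $0/0=0$, the variable
\[
\Theta=\|QX'\|+\|QY'\|+\frac1{n\psi}\Big\{|\ip{QX'}{Y'}-m_Q|+\frac{|\ip{QX}{Y'}|}{\|QX\|}+\frac{|\ip{X'}{QY}|}{\|QY\|}\Big\}
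\]
satisfies $\E'\Theta\lesssim1$ for every $\xi$.

Outside a set of $\xi$ of probability at most $4e^{-8\ell}\le e^{-7\ell}$, the inequalities \eqref{sym} have conditional probability at least $3/4$ given $\xi$. For such $\xi$, Markov's inequality provides a $\xi'$ for which \eqref{sym}, $\tilde\chi\le4\chi(Y)$ and $\Theta\lesssim1$ all hold. Then
\[
\|QY\|\le\sqrt2\|Q\tilde Y\|+\|QY'\|\lesssim\chi(Y),\qquad\|Q\tilde X\|\lesssim1+\|QX\|.
\]
The identity
\[
\ip{QX}{Y}-m_Q=2\big(\ip{Q\tilde X}{\tilde Y}-m_Q\big)-\big(\ip{QX'}{Y'}-m_Q\big)+\ip{QX}{Y'}+\ip{X'}{QY}
\]
now gives \eqref{dev}.
\end{proof}

\end{document}
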